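\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Convergence of the Yamabe flow on infinite coverings of
manifolds with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Yamabe flow of finite-volume metrics on an infinite normal
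covering of a closed manifold with positive scalar curvature. In every
dimension $n\geq3$, and for bounded initial data of arbitrary finite energy,
we prove that the flow converges to a metric of constant positive scalar
curvature. In particular, volume neither concentrates nor escapes to infinity.
\end{abstract}

\tableofcontents

\section{Introduction}

Hamilton's Yamabe flow deforms a metric $g$ of finite volume inside its
conformal class by
$$\partial_t g=-(R_g-r)\,g,$$
where $R_g$ is the scalar curvature and $r$ is its mean value. On closed
manifolds of dimension $n\geq 3$, convergence was obtained under various
assumptions in \cite{Chow,Ye,SS}. The general case is due to Brendle.

\begin{theorem}[\cite{Br05,Br07}]
If the positive mass theorem holds in dimension $n$, then on every closed
$n$-manifold the Yamabe flow converges, for every initial metric, to a metric
of constant scalar curvature.
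\end{theorem}

Much less is known on non-compact manifolds. On asymptotically flat manifolds,
the unnormalized flow converges to a scalar-flat metric when the Yamabe
constant is positive, and diverges otherwise \cite{CW,CCW}. Convergence to a
metric of positive curvature is known on $\R^n$, where the problem reduces to
the round sphere \cite{dPS}, and on singular spaces under additional
hypotheses such as small initial energy \cite{CLV}. To our knowledge,
convergence at arbitrary energy has remained open even on $S^2\times\R^2$.

We solve this problem in the periodic setting. Let $(M^n,g_0)$ be a closed
manifold with $n\geq3$ and $R_{g_0}>0$. Let $\pi:X\to M$ be a connected normal
covering with infinite deck group $\Gamma$, and denote the lifted metric also
by $g_0$. The stationary Yamabe problem on spaces of this kind appears in the
study of the Yamabe invariant; see \cite{AFP,AN}. Put
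$$p=\frac{n+2}{n-2},\qquad a=\frac{4(n-1)}{n-2},\qquad
L=-a\Delta_{g_0}+R_{g_0}.$$
For metrics $g(t)=u(t)^{\frac4{n-2}}g_0$ of unit volume on $X$, the flow reads
\begin{equation}\label{flow}
\frac4{n+2}\,\partial_t u^p=-Lu+r(t)u^p,\qquad
r(t)=\int_X\big(a|\nabla u|^2+R_{g_0}u^2\big).
\end{equation}
We always mean the finite-energy solution, which is constructed in
Section \ref{sec:prelim}. The metrics $g(t)$ are not required to be complete.

\begin{theorem}\label{first}
Let $u_0\in H^1(X)\cap L^\infty(X)$ be nonnegative, with $\int_Xu_0^{p+1}=1$.
The solution of \eqref{flow} with $u(0)=u_0$ exists for all $t\geq0$ and is
uniformly bounded. As $t\to\infty$, it converges in $H^1(X)$ and in
$C^\infty_{loc}(X)$ to a positive function $u_\infty$. The metric
$u_\infty^{4/(n-2)}g_0$ has unit volume and constant positive scalar curvature.
\end{theorem}

No translations by $\Gamma$ and no subsequences are needed. The theorem applies
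to $N\times\R^k$ for every closed $N$ with positive scalar curvature, and to
$S^m\times\mathbb H^k$ whenever its scalar curvature is positive. It also gives
the extinction profile of the critical fast diffusion equation.

\begin{corollary}\label{extinction}
The finite-energy solution of $\partial_s\tilde u^p=-L\tilde u$ with
$\tilde u(0)=u_0$ vanishes at a finite time $T$. As $s\to T$, the function
$(T-s)^{-\frac{n-2}4}\tilde u(s)$ converges in $H^1(X)$ and in
$C^\infty_{loc}(X)$ to a positive solution of $LW=\frac{n+2}4W^p$.
\end{corollary}

\begin{remark}
The hypothesis $R_{g_0}>0$ cannot be replaced by positivity of the Yamabe
constant of $X$. Hyperbolic space is conformal to the Euclidean ball, so its
Yamabe constant is positive. By Pohozaev's identity it carries no positive
finite-energy stationary solution.
\end{remark}

Theorem \ref{first} is deduced from a statement about masses. An end of a
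Riemannian manifold is \emph{asymptotically flat} if it has coordinates in
which $g_{ij}-\delta_{ij}=O_2(|y|^{-\tau})$ for some $\tau>\frac{n-2}2$, and
$R_g$ is integrable on it. With $\omega=4(n-1)|S^{n-1}|$, we normalize its
\emph{mass} as
$$\omega^{-2}\lim_{\rho\to\infty}\int_{|y|=\rho}
(\partial_jg_{ij}-\partial_ig_{jj})\frac{y_i}{|y|}.$$

\begin{theorem}[Positive mass with arbitrary ends]\label{pmt}
In a complete Riemannian manifold with nonnegative scalar curvature, every
asymptotically flat end has nonnegative mass.
\end{theorem}

For $n\leq7$ this is proved in \cite{LUY,LLU}. In higher dimensions it is
proved in the recent preprints \cite{BHHSZ} (for $n\leq19$) and \cite{BW} (for
all $n$); the reduction to special asymptotics is the density theorem of
\cite{LLU}. Theorem \ref{first} relies on these preprints only when $n\geq8$.

Let $G$ be the kernel of $L^{-1}$ on $X$, and write $G_x=G(x,\cdot)$. Put
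$\ell=\lfloor\frac{n-2}2\rfloor$ and
$$\Z=\{x\in X:\ |\mathrm{Weyl}(y)|=o(d(x,y)^{\ell-2})\text{ as }y\to x\}.$$
For $x\in\Z$, the metric $(\omega G_x)^{\frac4{n-2}}g_0$ has an asymptotically
flat end at $x$ (see \cite{LP,Br07}). We denote its mass by $m(x)$. With our
normalization,
\begin{equation}\label{shift}
\text{adding to $G_x$ a function $h$ which is smooth near $x$ changes the mass
by $h(x)$.}
\end{equation}
We call $X$ \emph{spherical} if it is conformally diffeomorphic to a domain of
$S^n$ whose complement has zero Newtonian capacity. Our main result is the
following.

\begin{theorem}\label{main}
Suppose that $X$ is spherical, or that $m(x)>0$ for all $x\in\Z$. Then the
conclusions of Theorem \ref{first} hold.
\end{theorem}

We show in Proposition \ref{mass} that Theorem \ref{pmt} implies this
hypothesis. This needs a separate rigidity argument, because
$G_x^{4/(n-2)}g_0$ need not be complete.

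The proof of Theorem \ref{main} follows the scheme of \cite{Br05}: we establish
a one-sided \L ojasiewicz--Simon inequality that remains valid when compactness
is lost. We use the test functions of \cite{Sch,Br05,Br07} and project them by
the Green operator, as Chen and Ma do on closed manifolds \cite{CM}. Related
inequalities on bounded domains are proved in \cite{JXZ}.

The new difficulty is that the solution could split into several stationary
profiles that drift apart, while also forming bubbles. These profiles are not
explicit, they may be degenerate, and their decay rates are unknown. For
subcritical semilinear equations on $\R^n$ such splitting has been excluded in
\cite{BJP,Res}, where the profiles are radial. Here we avoid all asymptotic
expansions of the interactions. We perturb each profile in the relative
supremum norm, as Feireisl and Simondon do near a Dirichlet boundary \cite{FS}.
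Every piece of the decomposition then satisfies the same pointwise differential
inequality. An algebraic inequality of Bahri and Coron \cite{BC} shows that all
the pieces attract one another, and the resulting gain in energy absorbs every
error term.

In Section \ref{sec:prelim} we construct the flow. Section \ref{sec:test}
transplants the test functions from $M$ to $X$. Section \ref{sec:blow} contains
the blow-up analysis and the gradient inequality, and Section \ref{sec:main}
completes the proofs. Appendix \ref{app:A} gives the elliptic estimates for a
stationary profile, and Appendix \ref{app:B} proves the positivity of the mass.

\section{Preliminary results and long-time existence}\label{sec:prelim}

\begin{notation}
Integrals are taken over $X$ with respect to $g_0$ unless stated otherwise, and
$\|\cdot\|_s$ is the $L^s$ norm. We equip $H^1=H^1(X)$ with the norm
$$\|u\|^2=\int a|\nabla u|^2+R_{g_0}u^2,$$
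and $H^{-1}$ with the dual norm. We put $q=\frac{p+1}p$. Since $X$ has bounded
geometry and $\inf R_{g_0}>0$, we have $\|u\|_{p+1}\leq C\|u\|$ and
$L^q\subset H^{-1}$. The operator $L^{-1}:H^{-1}\to H^1$ preserves positivity.
\end{notation}

We begin with the unnormalized equation.

\begin{proposition}\label{unnorm}
Let $u_0$ be as in Theorem \ref{first}. There is a unique nonnegative
$\tilde u:[0,\infty)\to H^1$ such that $\tilde u(0)=u_0$, the curve
$\tilde u^p$ is Lipschitz in $H^{-1}$, and $\partial_s\tilde u^p=-L\tilde u$
for almost every $s$. Put $V(s)=\int\tilde u(s)^{p+1}$ and
$T=\sup\{s:V(s)>0\}$. Then:

(i) $\tilde u\leq\sup u_0$, and $s^{-1/(p-1)}\tilde u(s)$ is nonincreasing.

(ii) $V$ is Lipschitz and $V'=-q\|\tilde u\|^2$.

(iii) For $s_1<s_2$,
$$\|\tilde u(s_2)\|^2+\frac{8p}{(p+1)^2}\int_{s_1}^{s_2}
\big\|\partial_s\tilde u^{\frac{p+1}2}\big\|_2^2\,ds\leq\|\tilde u(s_1)\|^2 .$$

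(iv) $\tilde u$ is smooth and positive on $X\times(0,T)$.
\end{proposition}

\begin{proof}
The functional $\rho\mapsto\frac1q\int|\rho|^q$ is convex and lower
semicontinuous on $H^{-1}$. Its subdifferential at $\rho$ is
$L(|\rho|^{q-2}\rho)$, defined when $|\rho|^{q-2}\rho\in H^1$. So the equation
is its gradient flow, and $u_0^p$ lies in the domain of the subdifferential.
Existence, uniqueness and (ii) follow from \cite[Theorems 3.1 and 3.2]{Brezis}.
Moreover $\tilde u^p$ is the limit in $H^{-1}$, as $h\to0$, of the implicit
scheme
$$u_{k+1}^p+hLu_{k+1}=u_k^p .$$

Testing with positive parts shows that the scheme preserves order and the
bounds $0\leq u_k\leq\sup u_0$. For $\lambda>1$, the function
$\lambda^{1/(p-1)}\tilde u(s/\lambda)$ is a solution with larger initial value,
so it dominates $\tilde u$. This is the argument of \cite{BeCr}, and it
gives (i).

Next we test the scheme with $u_{k+1}-u_k$ and use
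$$(A^p-B^p)(A-B)\geq\tfrac{4p}{(p+1)^2}\big(A^{\frac{p+1}2}-B^{\frac{p+1}2}\big)^2 .$$
The discrete solutions are bounded in $H^1$, so at each time they converge
weakly in $H^1$ and locally in $L^2$. Summation and lower semicontinuity give
(iii) for $s_1=0$. Uniqueness gives it for all $s_1$.

By (i), for almost every $s$,
\begin{equation}\label{super}
L\tilde u+\frac{p}{(p-1)s}\,\tilde u^p\geq0 .
\end{equation}
Since $\tilde u$ is bounded, the weak Harnack inequality shows that
$\tilde u(s)$ is locally bounded away from zero for almost every $s\in(0,T)$.
By (i), such a bound propagates to earlier positive times. The equation is
therefore locally uniformly parabolic, and interior regularity gives (iv).
\end{proof}

For $s<T$ define
$$u=V^{-\frac1{p+1}}\tilde u,\qquad r=\|u\|^2,\qquad
dt=\tfrac4{n+2}V^{-\frac2n}\,ds,\qquad t(0)=0 .$$
By (ii), $u$ satisfies \eqref{flow} for almost every $t$, and
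$\int u^{p+1}=1$. We measure the dissipation by
$$\G(t)=\Big(\int(R_{g(t)}-r(t))^2\,dv_{g(t)}\Big)^{1/2}
=\frac4n\big\|\partial_tu^{\frac{p+1}2}\big\|_2 .$$

\begin{proposition}\label{norm}
The solution $u$ is defined for all $t\geq0$. For $t_1<t_2$,
\begin{equation}\label{dissip}
r(t_2)+\frac{n-2}2\int_{t_1}^{t_2}\G^2\,dt\leq r(t_1).
\end{equation}
The limit $r_\infty=\lim_{t\to\infty}r(t)$ is positive. For almost every $t$,
\begin{equation}\label{resid}
\|Lu-ru^p\|_q\leq\G .
\end{equation}
\end{proposition}

\begin{proof}
Since $V$ is Lipschitz and $\|\tilde u\|^2$ is monotone, we may differentiate
$r=V^{-2/(p+1)}\|\tilde u\|^2$ in the sense of measures. We insert in (iii) the
identity
$$\big\|\partial_s\tilde u^{\frac{p+1}2}\big\|_2^2
=V\big\|\partial_su^{\frac{p+1}2}\big\|_2^2+\frac{(V')^2}{4V}.$$
By (ii), the contribution of the last term cancels that of the derivative of
$V^{-2/(p+1)}$. Changing the time variable gives \eqref{dissip}.

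The Sobolev inequality gives $c\leq r\leq r(0)$. By (ii),
\begin{equation}\label{volume}
\frac{d}{ds}V^{2/n}=-\frac4{n+2}\,r .
\end{equation}
Hence $T<\infty$ and $V^{2/n}$ is comparable to $T-s$, so $t\to\infty$ as
$s\to T$. Finally, $\int|Lu-ru^p|^q=\int|R_{g}-r|^q\,dv_g$, and \eqref{resid}
follows from H\"older's inequality.
\end{proof}

\section{The test function}\label{sec:test}

\subsection{The test function on the base}

Let $Y$ be the Yamabe constant of $S^n$, and put
$$U_\e(y)=\big(4n(n-1)\big)^{\frac{n-2}4}
\Big(\frac{\e}{\e^2+|y|^2}\Big)^{\frac{n-2}2},\qquad
\Lambda=\int_{\R^n}U_1^p .$$
Then $-a\Delta U_\e=U_\e^p$ and $\int_{\R^n}U_\e^{p+1}=Y^{n/2}$. We also regard
$U_\e$ as a function of the radius. Fix a smooth function $0\leq\chi\leq1$
with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Fix also a small
$\rho_0>0$, with $2\rho_0$ less than the injectivity radius of $M$. For
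$x\in X$ let
$$U_{x,\e}=\chi\big(d(x,\cdot)/\rho_0\big)\,U_\e\big(d(x,\cdot)\big).$$

Let $G_M$ be the Green function of $L$ on $M$, and let $m_M$ be the
corresponding mass, defined on $\pi(\Z)$. Near the diagonal of $X\times X$ the
function
$$h(x,y)=G_M(\pi x,\pi y)-G(x,y)$$
is annihilated by $L$ in each variable. Hence it is smooth, and it is
$\Gamma$-invariant. By \eqref{shift},
\begin{equation}\label{masses}
m_M(\pi x)=m(x)+h(x,x)\qquad\text{for }x\in\Z .
\end{equation}
Moreover $G(x,y)=(1+o(1))\,\omega^{-1}d(x,y)^{2-n}$ uniformly as $d(x,y)\to0$,
since the same is true of $G_M$.

We use the following result on the closed manifold $M$.

\begin{theorem}[\cite{Sch,Br05,Br07}]\label{brendle}
Let $\bar x\in M$ and $A\in\R$. If $\bar x\in\pi(\Z)$, assume that
$A<m_M(\bar x)$. For $x$ in a neighborhood of $\bar x$ and all small $\e>0$,
there are functions $\varphi=\varphi_{x,\e}\in H^1(M)$, depending continuously
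on $(x,\e)$, with the following properties. Writing $d=d(x,\cdot)$, we have
$|\varphi|\leq CU_\e(d)$ on $M$, and
$|\varphi-U_\e(d)|\leq C(\e+d)U_\e(d)$ on a ball of fixed radius about $x$.
Furthermore,
\begin{equation}\label{testM}
\int_Ma|\nabla\varphi|^2+R_{g_0}\varphi^2
\leq Y\Big(\int_M|\varphi|^{p+1}\Big)^{\frac2{p+1}}-A\Lambda^2\e^{n-2}.
\end{equation}
\end{theorem}

For $n\leq5$ these are Schoen's test functions, in the uniform version of
\cite[Appendix B]{Br05}. For $n\geq6$ they are constructed in \cite{Br07}, with
a cutoff radius $\delta$. In our normalization, the estimate proved there is
\eqref{testM} with $A$ replaced by
$$I(x,\delta)+c\int_{B_\delta(x)}|\mathrm{Weyl}|^2(\e+d)^{6-2n}
-C\delta^{2\ell+4-n}-o(1)\qquad(\e\to0).$$
The flux $I(x,\delta)$ is continuous in $x$, and on $\pi(\Z)$ it tends to
$m_M(x)$ as $\delta\to0$. If $\bar x\in\pi(\Z)$, one fixes $\delta$ small. If
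not, the integral tends to infinity as $(x,\e)\to(\bar x,0)$, by Fatou's lemma.
The sign of the mass plays no role in this estimate.

\subsection{The test function on the covering}

\begin{proposition}\label{test}
Assume the hypothesis of Theorem \ref{main}. Every $\bar x\in M$ has a
neighborhood $\mathcal O$ with the following property. For
$x\in\pi^{-1}(\mathcal O)$ and all small $\e>0$ there is a positive function
$v=v_{x,\e}\in H^1$, depending continuously on $(x,\e)$, such that, uniformly
in $x$ as $\e\to0$:

(i) $\|v-U_{x,\e}\|\to0$;

(ii) $0\leq Lv\leq(1+o(1))\,v^p$ on $X$;

(iii) $\|v\|^2\leq Y\|v\|_{p+1}^2$.
\end{proposition}

\begin{proof}
It suffices to define $v$ near one lift $x_0$ of $\bar x$, and to extend the
definition by $\Gamma$.

Suppose first that $X$ is spherical. The complement has zero capacity, so
conformal covariance identifies $H^1(X)$ isometrically with $H^1(S^n)$. Write
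$g_0=\phi^{4/(n-2)}g_{eucl}$ in stereographic coordinates in which $x_0$ is a
finite point. We take $v=\phi^{-1}U_{\e'}(\cdot-x)$, where
$\e'=\e\,\phi(x)^{-2/(n-2)}$. Then (i) holds, $Lv=v^p$, and (iii) is an
equality.

In the other case, \eqref{masses} allows us to apply Theorem \ref{brendle} with
some $A>h(x_0,x_0)$. Put $\delta=\e^{1/n}$ and
$$f=\chi(d/\delta)\,\varphi^p,\qquad v=L^{-1}f .$$
Here $f$ is regarded as a function on $X$ supported in $B_{2\delta}(x)$, and
$L^{-1}$ is the inverse on $X$. On this ball $\varphi=(1+o(1))U_\e(d)$. Thus
$f-U_{x,\e}^p\to0$ in $L^q$. Also $LU_{x,\e}-U_{x,\e}^p\to0$ in $H^{-1}$, and
(i) follows.

For (ii), use normal coordinates at $x$ and let $|y|\leq2\delta$. We have
$U_\e=\omega^{-1}|\cdot|^{2-n}*U_\e^p$ and
$$\int_{|z|>\delta}|y-z|^{2-n}U_\e(z)^p\,dz\leq C\e^{\frac{n+2}2}\delta^{-n}
\leq C(\e/\delta)^2U_\e(y).$$
The asymptotics of $G$ therefore give $v\geq(1-o(1))U_\e$ on the support
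of $f$. This proves (ii).

For (iii), let $P=\int_M|\varphi|^{p+1}=Y^{n/2}+o(1)$. Since
$(\e/\delta)^n=\e^{n-1}$, both $\int f\varphi$ and $\int f^q$ equal
$P+O(\e^{n-1})$. The Cauchy--Schwarz inequality in $H^1(M)$ and \eqref{testM}
give
$$\iint G_M\,f\otimes f\geq
\frac{(\int f\varphi)^2}{YP^{2/(p+1)}-A\Lambda^2\e^{n-2}}
=Y^{-1}\|f\|_q^2+(A+o(1))\Lambda^2\e^{n-2}.$$
Since $\int f=(\Lambda+o(1))\e^{\frac{n-2}2}$, it follows that
$$\|v\|^2=\iint G\,f\otimes f\geq
Y^{-1}\|f\|_q^2+\big(A-h(x,x)+o(1)\big)\Lambda^2\e^{n-2}.$$
For $x$ near $x_0$ and small $\e$, we obtain $\|f\|_q^2\leq Y\|v\|^2$. Finally,
$\|v\|^2=\int fv\leq\|f\|_q\|v\|_{p+1}\leq Y^{1/2}\|v\|\,\|v\|_{p+1}$.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

Define
$$J(u)=\frac12\|u\|^2-\frac1{p+1}\int|u|^{p+1}.$$
This functional is of class $C^2$ on $H^1$, and $J''$ is uniformly continuous
on bounded sets.

\begin{convention}
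In this section we assume the hypothesis of Theorem \ref{main}. We fix a
bounded sequence of nonnegative functions $u_\nu\in H^1$ such that
$$\E_\nu=\|Lu_\nu-u_\nu^p\|_{H^{-1}}\to0 .$$
We pass to subsequences without comment. Constants may depend on the sequence,
but not on $\nu$.
\end{convention}

\subsection{The profile decomposition}

Fix a base point $o\in X$.

\begin{definition}
A \emph{frame} is a sequence of maps $T_\nu$ of one of two kinds. A
\emph{translation frame} is $T_\nu u=u\circ\gamma_\nu$ with
$\gamma_\nu\in\Gamma$; its center is $x_\nu=\gamma_\nu o$ and its scale is
$\e_\nu=1$. A \emph{concentration frame}, with center $x_\nu$ and scale
$\e_\nu\to0$, is
$$T_\nu u(y)=\e_\nu^{\frac{n-2}2}u(\exp_{x_\nu}\e_\nu y),\qquad
y\in\R^n,\quad|y|<\rho_0/\e_\nu .$$
Two frames are \emph{orthogonal} if
$\e_\nu/\e_\nu'+\e_\nu'/\e_\nu+d(x_\nu,x_\nu')^2/(\e_\nu\e_\nu')\to\infty$.
\end{definition}

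A bounded sequence $w_\nu\in H^1$ has, along a subsequence, a weak limit in any
given frame. This limit lies in $H^1(X)$ or in $D^{1,2}(\R^n)$, and in the
latter case $\|w\|^2$ means $a\int|\nabla w|^2$. Conversely, a function in one
of these spaces can be transplanted to $X$ by $T_\nu^{-1}$, with a cutoff in
the second case.

Approximation by compactly supported functions gives the following facts.
Transplants $b_\nu,b_\nu'$ in orthogonal frames are asymptotically orthogonal
in $H^1$, and $\int|b_\nu|^\sigma|b_\nu'|^{p+1-\sigma}\to0$ for $0<\sigma<p+1$.
Consequently, the weak limits $w^{(i)}$ of $w_\nu$ in pairwise orthogonal
frames satisfy
\begin{equation}\label{bessel}
\sum_i\|w^{(i)}\|^2\leq\liminf\|w_\nu\|^2 .
\end{equation}

The next statement is the periodic form of Struwe's theorem \cite{Str}.

\begin{proposition}\label{struwe}
There are integers $l,k\geq0$, positive solutions $W_1,\dots,W_l\in H^1$ of
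$LW=W^p$, translation frames $\gamma_{j,\nu}$ for $1\leq j\leq l$, and
concentration frames $(x_{i,\nu},\e_{i,\nu})$ for $l<i\leq l+k$, all pairwise
orthogonal, such that
$$\Big\|u_\nu-\sum_jW_j\circ\gamma_{j,\nu}^{-1}
-\sum_iU_{x_{i,\nu},\e_{i,\nu}}\Big\|\to0 .$$
In particular, $J(u_\nu)\to J_\infty=\sum_jJ(W_j)+\frac knY^{n/2}$.
\end{proposition}

\begin{proof}
The weak limit of $u_\nu$ in any frame is a nonnegative solution of $LW=W^p$ on
$X$, or of $-a\Delta W=W^p$ on $\R^n$. If it is nonzero, it is positive, and
its norm is bounded below by the Sobolev inequality. In the second case we may
adjust the frame so that the limit is $U_1$, by \cite{CGS}. By \eqref{bessel},
we can choose a subsequence and a family of pairwise orthogonal frames with
nonzero limits, of maximal cardinality. Let $b_{i,\nu}$ be the transplanted
limits, and let $y_\nu=u_\nu-\sum_ib_{i,\nu}$. Then $y_\nu$ tends weakly to
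zero in each of these frames.

Summing the Sobolev inequality over a uniformly locally finite cover gives
$$\int|y_\nu|^{p+1}\leq
C\|y_\nu\|^2\sup_x\|y_\nu\|_{L^{p+1}(B_{\rho_0}(x))}^{p-1}.$$
Suppose that $\|y_\nu\|_{p+1}$ does not tend to zero. After translating by
$\Gamma$, we find a fixed coordinate ball on which $y_\nu$ does not tend to
zero in $L^{p+1}$. A bounded sequence in $D^{1,2}(\R^n)$ all of whose
translates and dilates tend weakly to zero converges to zero in $L^{p+1}$
\cite{Sol}. Applying this to a cutoff of $y_\nu$, we find a frame in which
$y_\nu$ has a nonzero weak limit. This frame is orthogonal to the previous
ones, so $u_\nu$ has the same limit in it. This contradicts maximality.

Thus $y_\nu\to0$ in $L^{p+1}$. By orthogonality,
$u_\nu^p-\sum_ib_{i,\nu}^p\to0$ in $L^q$. Hence $Ly_\nu\to0$ in $H^{-1}$.
\end{proof}

\subsection{The choice of parameters}

Let $W\in H^1$ be a positive solution of $LW=W^p$. Define
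$$\X=\{\psi\in C(X):\ \sup|\psi|/W<\infty\},\qquad
\K\psi=L^{-1}(W^{p-1}\psi),$$
and give $\X$ the norm $\sup|\psi|/W$. The operator $\K$ is self-adjoint on
$H^1$. By Proposition \ref{compact}, it is compact on $H^1$ and on $\X$, and
its eigenfunctions belong to $\X$.

Let $N$ be the span of the eigenfunctions with eigenvalue at least $1/p$. Let
$\Pi$ be the orthogonal projection onto $N$ in $L^2(W^{p-1}dv_{g_0})$, whose
inner product we also use on $N$. For some $\theta<1$,
\begin{equation}\label{gapW}
p\int W^{p-1}w^2\leq\theta\|w\|^2\qquad\text{if }w\in H^1\text{ and }\Pi w=0.
\end{equation}
Similarly, let $N_0\subset D^{1,2}(\R^n)$ be spanned by $U_1$,
$\partial_\e U_\e|_{\e=1}$ and $\partial_1U_1,\dots,\partial_nU_1$. By
\cite{BE},
\begin{equation}\label{gapU}
p\int_{\R^n}U_1^{p-1}w^2\leq\frac n{n+4}\|w\|^2\qquad
\text{if }\int_{\R^n}U_1^{p-1}\xi w=0\text{ for all }\xi\in N_0 .
\end{equation}

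\begin{lemma}\label{family}
There are real analytic maps $z\mapsto W_z\in\X\cap H^1$ and
$z\mapsto\zeta(z)\in N$, defined near $0\in N$, such that $W_z|_{z=0}=W$,
$\zeta(0)=0$ and
\begin{equation}\label{reduced}
LW_z=W_z^p+W^{p-1}\zeta(z),\qquad\Pi(W_z-W)=z .
\end{equation}
For some $\gamma\in(0,1]$ and all small $z$,
\begin{equation}\label{loj}
|J(W_z)-J(W)|\leq C|\zeta(z)|^{1+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
If $|f|\leq W^p$, then $|L^{-1}f|\leq W$ and $\|L^{-1}f\|\leq C$. Expanding
$(1+\psi/W)^p$ in a power series, we see that
$\psi\mapsto L^{-1}((W+\psi)^p)$ is analytic from the open unit ball of $\X$
into $\X\cap H^1$. Consider the map
$$(\psi,\zeta)\mapsto
\big(W+\psi-L^{-1}((W+\psi)^p)-\K\zeta,\ \Pi\psi\big)$$
from a neighborhood of zero in $\X\times N$ into $\X\times N$. Its derivative
at zero is
$$(\psi,\zeta)\mapsto\big((1-p\K)\psi-\K\zeta,\ \Pi\psi\big).$$

The operator $\K$ commutes with $\Pi$ and is invertible on $N$. It maps $\X$
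into $H^1$, so the kernel of $1-p\K$ in $\X$ lies in $N$. By the Fredholm
alternative, $1-p\K$ is invertible on $\X\cap\ker\Pi$. Hence the derivative is
invertible. We take $(W_z-W,\zeta(z))$ to be the preimage of $(0,z)$ under the
analytic local inverse. The equation
$W_z=L^{-1}(W_z^p)+\K\zeta(z)$ shows that $W_z$ is analytic in $H^1$ as well.

The function $z\mapsto J(W_z)$ is analytic, and by \eqref{reduced} its gradient
is $\zeta(z)$. So \eqref{loj} is the finite-dimensional \L ojasiewicz
inequality; see \cite{Simon}.
\end{proof}

We apply this lemma to each $W_j$, obtaining $N_j$, $\Pi_j$, $W_{j,z}$ and
$\zeta_j$. We take the smallest of the exponents $\gamma$. We may assume that
each sequence $\pi(x_{i,\nu})$ converges in $M$, so that Proposition \ref{test}
applies near $x_{i,\nu}$. For small parameters $z_j\in N_j$ and
$(\alpha_i,y_i,\lambda_i)\in\R\times\R^n\times\R$, set
\begin{align*}
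b_j&=W_{j,z_j}\circ\gamma_{j,\nu}^{-1}&&(1\leq j\leq l),\\
b_i&=(1+\alpha_i)\,v_{\exp_{x_{i,\nu}}(\e_{i,\nu}y_i),\;e^{\lambda_i}\e_{i,\nu}}
&&(l<i\leq l+k).
\end{align*}
Write $T_{i,\nu}$ for the $i$-th frame, and put
$w_\nu=u_\nu-\sum_{i=1}^{l+k}b_i$.

\begin{proposition}\label{modulation}
For large $\nu$ we can choose the parameters, all tending to zero as
$\nu\to\infty$, so that $\|w_\nu\|\to0$ and
\begin{equation}\label{orth}
\Pi_jT_{j,\nu}w_\nu=0\quad(j\leq l),\qquad
\int_{|y|<\rho_0/\e_{i,\nu}}U_1^{p-1}\xi\,T_{i,\nu}w_\nu\,dy=0\quad
(i>l,\ \xi\in N_0).
\end{equation}
With this choice, there is $c>0$ such that, for large $\nu$,
\begin{equation}\label{coercive}
\|w_\nu\|^2-p\int u_\nu^{p-1}w_\nu^2\geq c\|w_\nu\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The left-hand sides of \eqref{orth} define a continuous map $F_\nu$ from a
small closed ball of parameters into a space of the same dimension. By
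Propositions \ref{test}(i) and \ref{struwe} and the orthogonality of the
frames, $F_\nu$ converges uniformly to a smooth map $F$. Its components are
$-z_j$ and
$$\int_{\R^n}U_1^{p-1}\xi\,\big(U_1-(1+\alpha_i)U_{e^{\lambda_i}}(\cdot-y_i)\big).$$
We have $F(0)=0$, and $DF(0)$ is invertible. By degree theory, $F_\nu$ has a
zero which tends to $0$. For these parameters $\|w_\nu\|\to0$.

To prove \eqref{coercive}, we may consider a subsequence along which
$w_\nu\neq0$. Let $w^{(i)}$ be the weak limit of $w_\nu/\|w_\nu\|$ in the
$i$-th frame. Let $P_i$ be the corresponding profile, either $W_i$ or $U_1$. By
orthogonality, $u_\nu^{p-1}-\sum_ib_i^{p-1}\to0$ in $L^{n/2}$. Since
$P_i^{p-1}\in L^{n/2}$, Rellich's theorem gives
$$\|w_\nu\|^{-2}\,p\int u_\nu^{p-1}w_\nu^2\to\sum_ip\int P_i^{p-1}(w^{(i)})^2 .$$
The conditions \eqref{orth} pass to the limit. By \eqref{gapW}, \eqref{gapU}
and \eqref{bessel}, the right-hand side is at most a fixed number less than
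one.
\end{proof}

\subsection{The gradient inequality}

We keep these parameters and often omit the index $\nu$. By \eqref{reduced} and
Proposition \ref{test}(ii), every piece is positive and satisfies
\begin{equation}\label{pointwise}
0\leq Lb_i\leq(1+o(1))\,b_i^p\qquad\text{on }X .
\end{equation}
For $i\leq l$, this uses that $W_{i,z_i}/W_i\to1$ and $\zeta_i(z_i)/W_i\to0$
uniformly on $X$. Define the total interaction by
$$\I=\sum_{i\neq j}\int b_i^pb_j .$$
By orthogonality, $\I\to0$.

\begin{lemma}[\cite{BC}]\label{algebra}
There is $\kappa>\frac{p+1}2$ such that, for any finitely many numbers
$s_i\geq0$,
$$\Big(\sum_is_i\Big)^{p+1}\geq\sum_is_i^{p+1}+\kappa\sum_{i\neq j}s_i^ps_j .$$
\end{lemma}

\begin{proof}
For $0<t\leq1$,
$$(1+t)^{p+1}-1-t^{p+1}=(p+1)\int_0^t\big((1+s)^p-s^p\big)\,ds
>\frac{p+1}2(t+t^p).$$
The quotient of the left-hand side by $t+t^p$ tends to $p+1$ as $t\to0$. Its
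infimum $\kappa$ therefore exceeds $\frac{p+1}2$. This proves the case of two
numbers. The general case follows by induction, using
$(\sum s_i)^p\geq\sum s_i^p$.
\end{proof}

\begin{proposition}\label{energy}
For large $\nu$,
$$J(u_\nu)\leq\sum_{j\leq l}J(W_{j,z_j})+\frac knY^{n/2}
-c\,(\I+\|w_\nu\|^2)+C\E_\nu^2 .$$
\end{proposition}

\begin{proof}
Taylor's formula at $u_\nu$, together with \eqref{coercive}, gives
$$J(u_\nu-w_\nu)\geq J(u_\nu)-\E_\nu\|w_\nu\|+c\|w_\nu\|^2
\geq J(u_\nu)+\tfrac c2\|w_\nu\|^2-C\E_\nu^2 .$$
By \eqref{pointwise},
$$\Big\|\sum_ib_i\Big\|^2=\sum_i\|b_i\|^2+\sum_{i\neq j}\int b_jLb_i
\leq\sum_i\|b_i\|^2+(1+o(1))\,\I .$$
Lemma \ref{algebra} then yields
$$J(u_\nu-w_\nu)\leq\sum_iJ(b_i)-\Big(\frac\kappa{p+1}-\frac12-o(1)\Big)\I .$$
Finally, if $v$ is one of the test functions, Proposition \ref{test}(iii) gives
$$\max_{\alpha>0}J(\alpha v)=\frac1n\big(\|v\|/\|v\|_{p+1}\big)^n
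\leq\frac1nY^{n/2}.\qedhere$$
\end{proof}

The next proposition shows that the quantities gained in Proposition
\ref{energy} control the reduced gradients \emph{linearly}. This is essential,
because the exponent $\gamma$ may be very small.

\begin{proposition}\label{multiplier}
For $j\leq l$ and large $\nu$, we have
$|\zeta_j(z_j)|\leq C(\E_\nu+\I+\|w_\nu\|^2)$.
\end{proposition}

\begin{proof}
After applying an isometry, we may assume that $\gamma_{j,\nu}$ is the
identity. We drop the index $j$, and write $u=b+s+w$, where $b=W_z$ and
$s=\sum_{i\neq j}b_i$. Let $\dot z\in N$ be a unit vector, and let $\psi$ be
the derivative of $W_z$ in the direction $\dot z$. By Lemma \ref{family},
$$|\psi|\leq Cb,\qquad\|\psi\|\leq C,\qquad\Pi\psi=\dot z,\qquad
L\psi-pb^{p-1}\psi\in W^{p-1}N .$$
The last property and \eqref{orth} give $\int w(L\psi-pb^{p-1}\psi)=0$. Hence
\begin{equation}\label{tested}
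J'(u)\psi=\int W^{p-1}\zeta(z)\dot z+\int\psi Ls
-\int\big(u^p-b^p-pb^{p-1}w\big)\psi .
\end{equation}
The left-hand side is $O(\E_\nu)$. By \eqref{pointwise},
$|\int\psi Ls|\leq C\I$.

To estimate the last term, define
$$\Theta(y)=\begin{cases}b^{p-1}y^2&\text{if }|y|\leq b,\\
b|y|^p&\text{if }|y|>b.\end{cases}$$
This function increases with $|y|$, and $\Theta(2y)\leq C\Theta(y)$. Since
$u\geq0$, we have
$$b\,\big|u^p-b^p-pb^{p-1}(s+w)\big|\leq C\Theta(s+w)
\leq C\Theta(s)+C\Theta(w).$$
Moreover $\Theta(s)\leq b^ps+bs^p$ and $\Theta(w)\leq b^{p-1}w^2+|w|^{p+1}$.
So the last term of \eqref{tested} is at most
$$C\int\big(b^ps+bs^p+b^{p-1}w^2+|w|^{p+1}\big)\leq C(\I+\|w\|^2)$$
in absolute value. As $\dot z$ is arbitrary, the assertion follows.
\end{proof}

\begin{corollary}\label{gradient}
Along a subsequence, $J(u_\nu)-J_\infty\leq C\E_\nu^{1+\gamma}$ for some
$\gamma\in(0,1]$.
\end{corollary}

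\begin{proof}
Put $\mathcal N=\I+\|w_\nu\|^2$, so that $\mathcal N\to0$. Propositions
\ref{energy} and \ref{multiplier} and the inequality \eqref{loj} give
$$J(u_\nu)-J_\infty\leq C(\E_\nu+\mathcal N)^{1+\gamma}-c\,\mathcal N+C\E_\nu^2.$$
If $l=0$, we take $\gamma=1$. For large $\nu$, the term $-c\,\mathcal N$
absorbs $C\mathcal N^{1+\gamma}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We return to the solution $u(t)$ of \eqref{flow}, under the hypothesis of
Theorem \ref{main}. Put $e(t)=r(t)-r_\infty\geq0$. The passage from sequences
to all large times is the one used in \cite{Br05}.

\begin{proposition}\label{alltimes}
There are $\gamma\in(0,1)$ and $t_0$ such that $e(t)\leq\G(t)^{1+\gamma}$ for
almost every $t\geq t_0$.
\end{proposition}

\begin{proof}
Otherwise there are times $t_\nu\to\infty$ at which \eqref{resid} holds and
\begin{equation}\label{contra}
e(t_\nu)>\G(t_\nu)^{1+1/\nu}.
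\end{equation}
In particular $\G(t_\nu)\to0$. The functions
$u_\nu=r_\infty^{1/(p-1)}u(t_\nu)$ are bounded in $H^1$, and
$\E_\nu\leq C(\G(t_\nu)+e(t_\nu))\to0$. Their $L^{p+1}$ norms are all equal, so
$$J(u_\nu)-J_\infty=\tfrac12r_\infty^{2/(p-1)}e(t_\nu).$$
By Corollary \ref{gradient},
$e(t_\nu)\leq C(\G(t_\nu)+e(t_\nu))^{1+\gamma}$ along a subsequence. Since
$e(t_\nu)\to0$, we get $e(t_\nu)\leq C\G(t_\nu)^{1+\gamma}$. This contradicts
\eqref{contra}.
\end{proof}

\begin{proposition}\label{length}
We have $\int_0^\infty\G\,dt<\infty$. Moreover, $u(t)$ converges in $H^1$ to a
positive solution of $Lu_\infty=r_\infty u_\infty^p$ with
$\int u_\infty^{p+1}=1$.
\end{proposition}

\begin{proof}
Let $\vartheta=\gamma/(1+\gamma)$. At almost every $t\geq t_0$ with $e(t)>0$,
\eqref{dissip} and Proposition \ref{alltimes} give
$$-(e^\vartheta)'\geq c\,e^{-1/(1+\gamma)}\G^2\geq c\,\G .$$
Once $e$ vanishes, $\G=0$ almost everywhere by \eqref{dissip}. Since
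$e^\vartheta$ is nonincreasing, $\G$ is integrable.

Thus $u^{(p+1)/2}$ is a curve of finite length in $L^2$. So $u(t)$ converges in
$L^{p+1}$, and weakly in $H^1$, to some $u_\infty\geq0$ with
$\int u_\infty^{p+1}=1$. We pass to the limit in \eqref{resid} along times at
which $\G\to0$, and obtain $Lu_\infty=r_\infty u_\infty^p$. Hence $u_\infty$ is
smooth and positive. Also $\|u_\infty\|^2=r_\infty=\lim\|u(t)\|^2$, so the
convergence in $H^1$ is strong.
\end{proof}

\begin{proposition}\label{bounded}
We have $\sup_{t\geq0}\|u(t)\|_\infty<\infty$.
\end{proposition}

\begin{proof}
We use the iteration of Alikakos \cite{Ali}. For $0<\tau\leq1$, let
$B(\tau)\geq1$ be the least constant such that
\begin{equation}\label{form}
\int u(t)^{p-1}\phi^2\leq\tau\|\phi\|^2+B(\tau)\|\phi\|_1^2
\qquad\text{for all }t\geq0,\ \phi\in H^1\cap L^1 .
\end{equation}
The Sobolev and H\"older inequalities give, for $K,\eta>0$,
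$$\int u^{p-1}\phi^2\leq K^{p-1}\|\phi\|_2^2
+C\Big(\int_{\{u>K\}}u^{p+1}\Big)^{\frac2n}\|\phi\|^2,\qquad
\|\phi\|_2^2\leq\eta\|\phi\|^2+C\eta^{-\frac n2}\|\phi\|_1^2 .$$
The orbit is precompact in $L^{p+1}$ by Proposition \ref{length}, so
$B(\tau)<\infty$. If in addition $\sup_t\int_{\{u>K\}}u^{p+1}\leq C/K$ for
large $K$, then $B(\tau)\leq C\tau^{-C}$.

Let $A=\max\{1,\sup u_0\}$ and $\beta\geq1$. Put
$$\phi=(u-A)_+^{\frac{\beta+1}2},\qquad
y(t)=\int\int_A^{\max\{u,A\}}p\sigma^{p-1}(\sigma-A)^\beta\,d\sigma .$$
Then $y(0)=0$ and $\frac p{\beta+1}\int\phi^2\leq y\leq p\int u^{p-1}\phi^2$.
We may test \eqref{flow} with $(u-A)_+^\beta$, because $u$ is bounded on finite
time intervals. We have
$$\int(u-A)_+^\beta Lu\geq\frac1\beta\|\phi\|^2,\qquad
\int u^p(u-A)_+^\beta\leq(A+1)\int u^{p-1}\phi^2+1 .$$
Therefore
$$y'+y+\frac c\beta\|\phi\|^2\leq C\int u^{p-1}\phi^2+C,$$
with constants independent of $\beta$. We apply \eqref{form} with
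$\tau=c'/\beta$ for a small $c'$, and integrate in time. The quantities
$M_\beta=1+\sup_t\int(u-A)_+^\beta$ then satisfy
$$M_{\beta+1}\leq C\beta\,B(c'/\beta)\,M_{(\beta+1)/2}^2 .$$

Since $M_1\leq2$, every $M_{2^j}$ is finite. This gives the additional tail
bound above, and hence $B(\tau)\leq C\tau^{-C}$. It follows that
$M_{2^{j+1}}\leq C^{j+1}M_{2^j}^2$. So $M_{2^j}^{1/2^j}$ is bounded, which
proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the smooth convergence remains. By \eqref{super} and Proposition
\ref{bounded}, $(L+C)u(t)\geq0$ for almost every $t\geq1$. On any ball $B$, the
weak Harnack inequality gives $\inf_Bu(t)\geq c_B\int_Bu(t)$, and the integral
converges to $\int_Bu_\infty>0$. Thus $u$ is bounded above and below on $B$ for
large $t$.

On each interval $[t,t+1]$, a bounded multiplicative factor and a bi-Lipschitz
change of time turn \eqref{flow} into $\partial_s\tilde u^p=-L\tilde u$, with
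bounds independent of $t$. Interior parabolic estimates then bound all spatial
derivatives of $u$ locally, uniformly for large $t$. Together with Proposition
\ref{length}, this gives convergence in $C^\infty_{loc}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first} and Corollary \ref{extinction}]
The theorem follows from Theorem \ref{main} and Proposition \ref{mass}. By
\eqref{volume}, $V(s)^{2/n}/(T-s)\to\frac4{n+2}r_\infty$. Since
$\tilde u=V^{\frac{n-2}{2n}}u$, the corollary holds with
$W=(\frac4{n+2}r_\infty)^{\frac{n-2}4}u_\infty$.
\end{proof}

\appendix

\section{Some elliptic estimates}\label{app:A}

Let $W\in H^1$ be a positive solution of $LW=W^p$. It is smooth. The norm
$\|W\|_{L^{p+1}(B_1(x))}$ tends to zero as $x\to\infty$, and $X$ has bounded
geometry. So the local Moser estimate shows that $W$ tends to zero at infinity.
The next proposition says in essence that $W^{p-1}$ is a small perturbation of
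$L$ relative to $W$; compare \cite{Pin}.

\begin{proposition}\label{compact}
The operator $\K\psi=L^{-1}(W^{p-1}\psi)$ is compact on $H^1$ and on $\X$. Its
eigenfunctions in $H^1$ belong to $\X$.
\end{proposition}

\begin{proof}
Fix $0<\tau<p-1$. We compute
$$L(W^{1+\tau})=(1+\tau)W^{p+\tau}-\tau R_{g_0}W^{1+\tau}
-a\tau(1+\tau)W^{\tau-1}|\nabla W|^2 .$$
Choose $\eta>0$ with $\eta(1+\tau)\sup W^\tau\leq1$. Then
$$L(W-\eta W^{1+\tau})\geq\eta\tau R_{g_0}W^{1+\tau}.$$
Since $\inf R_{g_0}>0$, the maximum principle in $H^1$ gives
\begin{equation}\label{barrier}
L^{-1}(W^{1+\tau})\leq CW .
\end{equation}

Let $\chi_j=\chi(d(o,\cdot)/j)$ and $\K_j\psi=L^{-1}(\chi_jW^{p-1}\psi)$. By
\eqref{barrier}, the norm of $\K-\K_j$ on $\X$ is at most
$C\sup_{X\setminus B_j(o)}W^{p-1-\tau}$. Its norm on $H^1$ is at most
$C\sup_{X\setminus B_j(o)}W^{p-1}$. Both tend to zero.

Each $\K_j$ is compact on $H^1$ by Rellich's theorem. Now let $\psi_i$ be a
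bounded sequence in $\X$. By local elliptic estimates, a subsequence of
$\K_j\psi_i$ converges uniformly on $\overline{B_{3j}(o)}$. Outside this ball,
$\phi=\K_j(\psi_i-\psi_{i'})$ is an $H^1$ solution of $L\phi=0$, and $W$ is a
supersolution. By the maximum principle, $\sup|\phi|/W$ is attained on the
closed ball. So the subsequence converges in $\X$. Hence $\K_j$, and therefore
$\K$, is compact on both spaces.

Finally, suppose that $\K\psi=\mu\psi$ with $0\neq\psi\in H^1$. Then $\mu>0$
and $\psi$ is smooth, so $\K_j\psi\in\X\cap H^1$. For large $j$,
$$\psi=\big(\mu-(\K-\K_j)\big)^{-1}\K_j\psi,$$
and the Neumann series converges in both spaces. Thus $\psi\in\X$.
\end{proof}

\section{Positivity of the mass}\label{app:B}

By \eqref{masses}, the mass of $X$ differs from that of $M$. It is in fact
smaller, so the positive mass theorem for $M$ does not suffice. The
completion of the metric and the variation of the mass used below are ideas of
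Schoen and Yau \cite{SY79,SY88}.

\begin{proposition}\label{mass}
Either $X$ is spherical, or $m(x)>0$ for every $x\in\Z$.
\end{proposition}

\begin{proof}
Let $x\in\Z$. For $\eta>0$, the metric $(\omega(G_x+\eta))^{\frac4{n-2}}g_0$ on
$X\setminus\{x\}$ is complete. Its scalar curvature is positive, because
$L(G_x+\eta)=\eta R_{g_0}$, and is integrable on the end at $x$. By
\eqref{shift}, the mass of this end is $m(x)+\eta$. Theorem \ref{pmt} gives
$m(x)\geq0$. We now assume that $m(x)=0$ and show that $X$ is spherical.

\medskip\noindent
\emph{Claim 1.} The metric $\bar g=G_x^{4/(n-2)}g_0$ is Ricci-flat.

Let $g_t=g_0+tk$, where $k$ is a symmetric $2$-tensor with compact support in
$X\setminus\{x\}$. For small $|t|$, the metric $g_t$ is complete and has
uniformly positive scalar curvature. Let $G_x^t$ be its Green function. The
argument above shows that the corresponding mass $m_t$ is nonnegative. By
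\eqref{shift}, $m_t=y_t(x)$, where $y_t=G_x^t-G_x$.

Let $Q_t$ be the bilinear form of the conformal Laplacian of $g_t$. The
difference $D_t=Q_t-Q_0$ involves only the support of $k$. We have $y_t\in H^1$
and $Q_t(y_t,\cdot)=-D_t(G_x,\cdot)$. Hence $\|y_t\|=O(t)$, and
$Q_0(y_t,\cdot)=-D_t(G_x^t,\cdot)$. Green's formula gives
$$m_t=-D_t(G_x^t,G_x)=-D_t(G_x,G_x)+O(t^2).$$
By conformal covariance, $D_t(G_x,G_x)$ is the total scalar curvature of
$G_x^{4/(n-2)}g_t$, which is scalar-flat outside the support of $k$. Since
$m_t\geq0=m_0$, its derivative at $t=0$ vanishes. As $k$ is arbitrary, the
Einstein tensor of $\bar g$ vanishes. This proves Claim 1.

\medskip\noindent
\emph{Claim 2.} The metric $g_0$ is locally conformally flat.

Let $x'\neq x$ be another point of the $\Gamma$-orbit of $x$. The metric
$g'=G_{x'}^{4/(n-2)}g_0$ is Ricci-flat as well, and it is smooth near $x$. We
have $\bar g=\sigma^{-2}g'$, where $\sigma=(G_{x'}/G_x)^{2/(n-2)}$. As in
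Brinkmann's study of conformally related Einstein metrics \cite{Bri}, the
transformation law of the Ricci tensor gives, with respect to $g'$,
$$\nabla^2\sigma=\lambda g',\qquad|\nabla\sigma|^2=2\lambda\sigma
\qquad\text{on }X\setminus\{x,x'\}.$$
The Ricci identity shows that $\lambda$ is constant. It is positive because
$\sigma$ is positive and not constant. Since $\Delta\sigma=n\lambda$ and
$\sigma\to0$ at $x$, the function $\sigma$ extends smoothly across $x$, where
it has a nondegenerate minimum.

The flow $\Phi_s$ of $-\nabla\sigma$ contracts a neighborhood of $x$ to $x$,
and $\Phi_s^*g'=e^{-2\lambda s}g'$. Thus
$|\mathrm{Rm}_{g'}|(y)=e^{-2\lambda s}|\mathrm{Rm}_{g'}|(\Phi_sy)$. Letting
$s\to\infty$, we see that $g'$ is flat near $x$. Einstein metrics are real
analytic, so $g'$ is flat on the connected manifold $X\setminus\{x'\}$. This
proves Claim 2.

\medskip
Now $M$ is closed and locally conformally flat, with positive scalar curvature.
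By the theorem of Schoen and Yau \cite{SY88} (see also \cite{LUY,CL}), its
universal cover is conformal to a domain $\Omega\subset S^n$ whose complement
has Hausdorff dimension at most $\frac{n-2}2$. The complement thus has zero
capacity. Up to conformal factors, the Green function $G^\Omega$ of the
universal cover is that of the sphere, and so its mass is zero.

Suppose that $X\neq\Omega$, and let $\tilde x\neq\tilde x'$ be two lifts of
$x$. The lift of $G_x$ is a positive supersolution with poles at both points.
By minimality of the Green function, it dominates
$G^\Omega_{\tilde x}+G^\Omega_{\tilde x'}$. Then \eqref{shift} gives
$m(x)\geq G^\Omega(\tilde x,\tilde x')>0$, a contradiction. Hence $X=\Omega$ is
spherical.
\end{proof}

\end{document}
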